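\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Chern's theorem on the six-sphere from three eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chern proved that no complex structure on $S^6$ is compatible with the
$\mathrm G_2$-invariant $2$-form $\omega$, and that for any local compatible
complex structure $J$ the metric $\omega(\cdot,J\cdot)$ is indefinite.
We give a short elementary proof. Evaluating the integrability condition on
three eigenvectors of this metric gives the relation $1+ab+bc+ca=0$ among their
eigenvalues, which therefore cannot all have the same sign. The argument for
indefiniteness works in every dimension.
\end{abstract}

\maketitle

\section{The theorem and its known proofs}

The cross product on Euclidean $\R^7$ is defined by
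$\ip{u\times v}{w}=\phi(u,v,w)$, where
\[
\phi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\]
It satisfies the classical identity
\begin{equation}\label{cross}
u\times(u\times v)=\ip uv\,u-|u|^2v .
\end{equation}
For $x\in S^6$ and $u,v\in T_xS^6=x^\perp$, put
\[
Iu=x\times u,\qquad \omega(u,v)=\ip{Iu}{v}=\phi(x,u,v).
\]
Identity \eqref{cross} says precisely that $I^2=-1$ at every point. Since $I$ is
skew, it is also orthogonal. These are the standard almost complex structure and
the standard $2$-form of $S^6$.

A \emph{complex structure} is an integrable almost complex structure $J$. It is
\emph{$\omega$-compatible} if $\omega(Ju,Jv)=\omega(u,v)$ for all $u,v$. No
positivity is assumed. For such a $J$, the bilinear form
\[
h(u,v)=\omega(u,Jv)
\]
is symmetric, nondegenerate and $J$-invariant. It is thus the real part of a
Hermitian form, and has signature $(2p,2q)$ with $p+q=3$.

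\begin{theorem}[Chern]\label{main}
Let $J$ be an $\omega$-compatible complex structure on a connected open set
$U\subset S^6$. Then $h$ has signature $(4,2)$ throughout $U$ or signature
$(2,4)$ throughout $U$. Moreover, there is no $\omega$-compatible complex
structure on all of $S^6$.
\end{theorem}

This is the full statement of \cite[Theorem~2]{Bryant}, where the two
alternatives are expressed by saying that $J$ is a section of
$\mathbb J_1(U,\omega)$ or of $\mathbb J_2(U,\omega)$. Constructions of complex
structures on $S^6$ appeared in preprints of 2026; see \cite{AC,Engel}.
Theorem~\ref{main} is a constraint on all such structures, and nothing below
depends on those works.

\subsection*{Previous proofs}
I know of two approaches. Both start from the fact that $d\omega$ has no
$(3,0)$-part with respect to $J$. Both then compute that part in a
$J$-complex coframe.

Chern's proof of 2003 was simplified and published by Bryant \cite{Bryant}, and
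is presented in detail by Tralle and Upmeier \cite{TU}. The structure equations
of $\mathrm G_2$ give $d\omega=3\operatorname{Im}\Upsilon$ for a complex volume
form $\Upsilon$. A special unitary coframe $\theta$ for $I$ is written as
$\theta=r\eta+s\bar\eta$, where $\eta$ is a coframe for $J$ and $r,s$ are complex
$3\times3$ matrices. Decomposing $\Upsilon$ into $J$-types gives Chern's identity
$\det r=\det\bar s$. Decomposing $\omega$ identifies $h$ with a multiple of
${}^tr\bar r-{}^t\bar s s$. Strict monotonicity of the determinant on positive
Hermitian matrices then shows that $h$ is indefinite. An Euler class argument
gives the global statement.

Independently, Daurtseva \cite{Daurtseva} excluded positive definite $h$ on every
strictly nearly K\"ahler $6$-manifold. She shows that $I+J$ is invertible, forms
the Cayley transform $K=(I+J)^{-1}(J-I)$, and diagonalizes $1-K^2$. She then uses
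$1-K$ to build a coframe for $J$, and computes the $(3,0)$-part of $d\omega$ by a
block matrix inversion and a determinant. She notes that her argument uses only
that $d\omega$ is nonzero and of $I$-type $(3,0)+(0,3)$.

\subsection*{What is new}
We keep the starting point of these proofs and remove the computation that
follows it. An eigenvector $u$ of $h$ with eigenvalue $a$ satisfies $Ju=a\,Iu$.
On three such vectors, the real part of the integrability condition reads
\[
(1+ab+bc+ca)\,d\omega(u,v,w)=0,
\]
which excludes both definite signatures at once. The only linear algebra required
is the spectral theorem for one real symmetric operator. There are no coframes,
transition matrices, determinants or matrix inequalities. Neither the group
$\mathrm G_2$ nor the form $\Upsilon$ is needed. To my knowledge this argument is
new.

Because it never treats a $(3,0)$-form as a volume form, the argument also
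extends the local theorem to all dimensions (Theorem~\ref{general}). Steps 1, 2
and 4 below are standard, and are proved for completeness. Step 3 is the new one.

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: the form $d\omega$}
Let $\psi$ be the restriction of $\phi$ to $S^6$. The form $\omega$ is the
restriction of $\iota_R\phi$, where $R$ is the radial vector field $R(x)=x$.
Since $\phi$ has constant coefficients, $d\iota_R\phi=\mathcal L_R\phi=3\phi$.
Hence $d\omega=3\psi$.

Let $u,v,w\in T_xS^6$. By \eqref{cross}, $u\times Iu=-u\times(u\times x)=|u|^2x$,
so $\psi(u,Iu,w)=0$. Polarizing in $u$ gives $\psi(Iu,v,w)=\psi(u,Iv,w)$.
Replacing $v$ by $Iv$, we obtain
\begin{equation}\label{typeI}
\psi(Iu,Iv,w)=-\psi(u,v,w).
\end{equation}
As $\psi$ is alternating, the same holds with $I$ in any two of the three slots.

Also $\psi_x\neq0$. Indeed, take unit vectors $u,v\in T_xS^6$ with $v$ orthogonal
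to $u$ and $Iu$, and let $w=u\times v$. Then $w$ is tangent, since
$\ip wx=\ip{Iu}v=0$. It is nonzero, since $u\times w=-v$. Thus
$\psi(u,v,w)=|w|^2\ne0$.

\subsection*{Step 2: integrability}
The complex vector fields $X$ with $JX=iX$ are closed under brackets, because $J$
is integrable. Any two of them satisfy
$\omega(X,Y)=\omega(JX,JY)=-\omega(X,Y)$, so $\omega(X,Y)=0$. Hence any three of
them satisfy
\[
d\omega(X,Y,Z)=\sum_{\text{cyclic}}\bigl(X\,\omega(Y,Z)-\omega([X,Y],Z)\bigr)=0 .
\]
Thus $\psi(u-iJu,\,v-iJv,\,w-iJw)=0$ for all real tangent vectors $u,v,w$ at a
point of $U$. The real part of this equation is
\begin{equation}\label{typeJ}
\psi(u,v,w)-\psi(Ju,Jv,w)-\psi(u,Jv,Jw)-\psi(Ju,v,Jw)=0 .
\end{equation}

\subsection*{Step 3: three eigenvectors}
Fix $x\in U$ and write $J=IS$, that is, $S=-IJ$. Then
\[
h(u,v)=\ip{Iu}{ISv}=\ip u{Sv},
\]
so $S$ is symmetric and its eigenvectors span $T_xS^6$. Since $\psi_x\ne0$, there
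are eigenvectors $u,v,w$ with $\psi(u,v,w)\neq0$. Let $a,b,c$ be their
eigenvalues, so that
\[
Ju=a\,Iu,\qquad Jv=b\,Iv,\qquad Jw=c\,Iw .
\]
Substitute these into \eqref{typeJ}, apply \eqref{typeI}, and divide by
$\psi(u,v,w)$. The result is
\begin{equation}\label{key}
1+ab+bc+ca=0 .
\end{equation}
So one of the products $ab$, $bc$, $ca$ is negative, and $h$ is indefinite at $x$.
Its signature is therefore $(4,2)$ or $(2,4)$. The signature is constant on $U$,
because $h$ is nondegenerate and $U$ is connected.

\subsection*{Step 4: the whole sphere}
Suppose $U=S^6$. The sum of the positive eigenspaces of $S$ and the sum of its
negative eigenspaces are subbundles of $TS^6$, being the images of the continuous
projections $\frac12\bigl(1\pm S(S^2)^{-1/2}\bigr)$. By Step 3, one of them has
rank $2$. Its clutching map $S^5\to\mathrm O(2)$ is homotopic to a constant,
since $S^5$ is simply connected and $\mathrm O(2)$ consists of two circles. This
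subbundle is therefore trivial, so $S^6$ has a nowhere vanishing continuous
vector field. This contradicts the hairy ball theorem. \qed

\section{The same proof in any dimension}

On an almost Hermitian manifold $(M,g,I)$, a real $3$-form has type $(3,0)+(0,3)$
exactly when it satisfies \eqref{typeI}.

\begin{theorem}\label{general}
Let $(M,g,I)$ be an almost Hermitian manifold of any dimension, and let
$\omega=g(I\cdot,\cdot)$. Suppose that at a point $x$
\[
d\omega=\lambda\wedge\omega+\psi,
\]
where $\lambda$ is a real covector and $\psi$ is a nonzero real $3$-form of type
$(3,0)+(0,3)$. Let $J$ be an $\omega$-compatible complex structure near $x$. Then
$\omega(\cdot,J\cdot)$ has eigenvalues $a,b,c$ at $x$, relative to $g$, with
$1+ab+bc+ca=0$. In particular, it is indefinite.
\end{theorem}

\begin{proof}
As in Step 2, both $\omega$ and $d\omega$ vanish on the $i$-eigenspace of $J$.
Hence so does $\psi=d\omega-\lambda\wedge\omega$, and \eqref{typeJ} holds at $x$.
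The derivation of \eqref{key} in Step 3 uses only \eqref{typeI}, \eqref{typeJ}
and $\psi_x\neq0$. It applies unchanged with $g$ as the inner product.
\end{proof}

In dimension $6$, this contains Daurtseva's theorem and the indefiniteness
statement for Bryant's elliptic definite almost symplectic manifolds
\cite[Remark~2]{Bryant}. It also applies to a nearly K\"ahler manifold of any
dimension at each point where $\nabla\omega\ne0$, since on such a manifold
$d\omega=3\nabla\omega$ has type $(3,0)+(0,3)$ \cite{GH}.

\subsection*{Remarks}
(a) Nothing is lost by taking the real part in Step 2, since replacing $u$ by
$Ju$ recovers the imaginary part. So \eqref{typeJ} is equivalent to the vanishing
of the $(3,0)$-part of $d\omega$, which is what Chern's identity expresses.

(b) Indefinite local solutions exist on $S^6$. Those constructed in
\cite[Remark~1]{Bryant} are also orthogonal, so $S$ has eigenvalues $\pm1$. This
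agrees with \eqref{key}, which holds for every triple of signs that are not all
equal.

(c) Lejmi \cite{Lejmi} treats the complementary problem, in which $I$ is fixed
and a compatible symplectic form is sought. His obstruction also takes the form
of a positive sum that would have to vanish.

\begin{thebibliography}{9}

\bibitem{Bryant}
R.~L. Bryant, \emph{S.-S. Chern's study of almost-complex structures on the
six-sphere}, Internat. J. Math. \textbf{32} (2021); arXiv:1405.3405.

\bibitem{AC}
Claude and L.~Alp\"oge, \emph{The $(3,4,\infty)$ modular family of $2$-tori,
completed at its three special points, is a complex structure on $S^6$},
preprint, 2026, \texttt{https://alpo.ge/s6.pdf}.

\bibitem{Daurtseva}
N.~A. Daurtseva, \emph{On integrability of an almost complex structure on a
strictly nearly K\"ahler $6$-manifold}, Siberian Math. J. \textbf{55} (2014),
49--52; arXiv:1305.1111.

\bibitem{Engel}
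P.~Engel, \emph{Complex structures on $S^6$}, preprint, 2026, arXiv:2609.38442.

\bibitem{GH}
A.~Gray and L.~M. Hervella, \emph{The sixteen classes of almost Hermitian
manifolds and their linear invariants}, Ann. Mat. Pura Appl. \textbf{123} (1980),
35--58.

\bibitem{Lejmi}
M.~Lejmi, \emph{Strictly nearly K\"ahler $6$-manifolds are not compatible with
symplectic forms}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006);
arXiv:math/0610806.

\bibitem{TU}
A.~Tralle and M.~Upmeier, \emph{Chern's contribution to the Hopf problem: an
exposition based on Bryant's paper}, Differential Geom. Appl. \textbf{57} (2018);
arXiv:1708.02904.

\end{thebibliography}

\end{document}
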